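\documentclass{llncs}
\usepackage{amsmath,amssymb,mathrsfs}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\newcommand{\FC}[1]{\mathbf{F}_{#1}}
\newcommand{\FL}[1]{\mathscr{F}_{<#1}}
\newcommand{\rd}{\mathsf{r}}
\newcommand{\wt}{\mathsf{w}}
\newcommand{\inp}{\mathsf{i}}
\newcommand{\out}{\mathsf{o}}
\newcommand{\spawn}{\mathsf{spawn}}
\newcommand{\join}{\mathsf{join}}
\newcommand{\exit}{\mathsf{exit}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\qi}{q_{\mathsf{init}}}
\newcommand{\Sext}{\Sigma_{\mathit{ext}}}
\newcommand{\Ext}{\mathit{Ext}}
\newcommand{\Step}{\mathit{Step}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\sub}{\sqsubseteq}

\begin{document}
\title{The complexity of reachability for dynamic parametric processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A dynamic parametric process is a tree of sub-processes that grows by
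unboundedly many identical children at a time. Data is exchanged through
global variables and through variables shared by a parent and its children.
Muscholl, Seidl and Walukiewicz proved that reachability is decidable. We show
that it is $\FC{\omega^\omega}$-complete for finite-state and pushdown
processes. Decidability and the upper bound extend to join barriers and to
regular sets of target configurations that are closed under duplication. For
the original model with a fixed local memory we determine the exact class in
every case that is not primitive recursive. We also prove the conjecture that
reachability with generalized futures is \textsc{Exptime}-complete.
\end{abstract}

\section{Introduction}

Concurrent programs often create threads recursively, and let a thread
exchange data both with its creator and with the program as a whole. An exact
analysis is impossible, since reachability is undecidable for two
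communicating recursive threads~\cite{Ram}. Dynamic pushdown
networks~\cite{BMT} regain decidability by giving up shared data. For them one
can also handle regular sets of configurations and join
operations~\cite{GLMSW}.

A second approach keeps the shared variables and gives up control over the
number of threads. It was initiated by Kahlon~\cite{Kah} and
Hague~\cite{Hag}. For one leader and arbitrarily many identical pushdown
threads, reachability is \textsc{Pspace}-complete~\cite{EGM}, and it is
decidable for many other kinds of threads~\cite{LMW}. Liveness~\cite{DEGM,FMW}
and constraints on the final configuration~\cite{Wal} have been studied for
flat systems too. Muscholl, Seidl and Walukiewicz~\cite{MSW} introduced
\emph{dynamic parametric processes}, where every thread can be the leader of
its own children. Their main theorem states that reachability is decidable for
every admissible class of threads. It rests on a well-quasi-order and comes
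with no complexity bound. They asked whether sets of configurations and
barriers can be handled, and conjectured that their \textsc{Exptime} bound for
the subclass with generalized futures is tight. To our knowledge these
questions have remained open.

We extend their theorem to processes with joins and to regular sets of
configurations closed under duplication of subtrees. We show that both the
original and the extended problem are complete for the hyper-Ackermannian
class $\FC{\omega^\omega}$. We then determine how the complexity depends on
the memory. For a fixed set $X$ of local variables and a fixed set $V$ of
values, the relevant parameter is
\[ d=|X|\cdot(|V|-1). \]
Control-state reachability for finite-state or pushdown processes without
joins is $\FC{\omega^{d-1}+1}$-complete if there are no global variables
($d\ge2$), and $\FC{\omega^d}$-complete if there are some, no matter how many
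($d\ge1$). For instance, one local and one global bit already give an
Ackermann-complete problem. Finally, we prove the conjecture on generalized
futures, and show that repeated reachability is undecidable.

Our upper bounds keep the level-by-level scheme of~\cite{MSW}, with a
different abstraction. The ranking argument for fixed memory adapts the
residuals of Schmitz and Schnoebelen~\cite{SS}. Our lower bounds pass a word
along a chain of processes, as Guillou, Mascle and Waldburger did for
broadcast networks with registers~\cite{GMW}. This idea and the hardness of
lossy channel systems~\cite{CS} give $\FC{\omega^\omega}$-hardness. The known
bounds for fixed alphabets do not give the exact levels: Karandikar and
Schmitz~\cite{KS} use $t+2$ letters for $\FC{\omega^t}$-hardness of lossy
rewriting. We prove that, with control states, $t+1$ letters give an
$\FC{\omega^t+1}$-complete problem. Fast-growing bounds for other tree-shaped
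models appear in~\cite{BS,DMS}.

\medskip\noindent
\emph{Overview.} Section~\ref{s:def} defines the model and states the results.
Section~\ref{s:ext} introduces the abstraction that is used in
Section~\ref{s:hyp} to prove decidability and the general upper bound.
Section~\ref{s:fixed} gives the upper bounds for fixed memory, and
Section~\ref{s:lower} the matching lower bounds. Section~\ref{s:fut} deals
with generalized futures.

\section{Basic definitions}\label{s:def}

We use the model of~\cite{MSW}, with two more actions, $\exit$ and $\join$. We
start with an example that shows what they change.

\begin{example}\label{ex:join}
Let the local variable $x$ have initial value $0$. Suppose that the root and
its children execute, respectively,
\[ \spawn(p)\,\rd(x,1)\,\wt(x,2)\,\rd(x,1)
\qquad\text{and}\qquad \out(x,1)\,\inp(x,2)\,\exit . \]
Here $\out$ and $\inp$ write and read the variable of the parent. The root can
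finish with two children, one for each read. This illustrates the principle
behind~\cite{MSW}: a write that some child has made once can be made again, at
any later time, by a copy of that child. Now let the root continue with
$\join(p)$, which waits until all these children have exited. The root is
blocked, because the child that supplied the second $1$ never sees $2$
afterwards. So the principle fails in the presence of joins. \qed
\end{example}

\subsection{Transition systems}

A \emph{dynamic parametric process} is a tuple
$\mathcal S=\langle Q,G,X,V,\Delta,\qi,v_0\rangle$. The set $Q$ of states may
be infinite. The sets $G$, $X$ and $V$ of global variables, local variables
and values are finite, and $v_0\in V$ is the initial value. There is a finite
set $P\subseteq Q$ of \emph{start states} that contains $\qi$. The transitions
in $\Delta$ have the labels
\[ \tau,\quad \rd(y,v),\ \wt(y,v),\quad \inp(x,v),\ \out(x,v),\quad
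\spawn(p),\quad \join(p),\quad \exit, \]
where $y\in X\cup G$, $x\in X$, $v\in V$ and $p\in P$. A process without
$\join$ and $\exit$ is \emph{plain}. These are the processes of~\cite{MSW}.

Every state has a \emph{color} from a finite set $C$. In a \emph{pushdown}
process, $(Q,\Delta)$ is the configuration graph of a pushdown automaton and
the color is the control state. Finite-state processes are the special case
without a stack. The size of a process is the size of its description, which
lists $G,X,V,P$ and $C$.

\subsection{Semantics}

A \emph{configuration} is a finite unordered tree. Each node is a sub-process.
It carries its start state, its current state, a valuation of $X$, and a flag
that tells whether it has exited. In a \emph{step}, one node that has not
exited takes a transition:
\begin{itemize}
\item $\tau$ only changes its state;
\item $\rd(y,v)$ and $\wt(y,v)$ read and write a global variable or one of its
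own variables;
\item $\inp(x,v)$ and $\out(x,v)$ read and write a variable of its parent;
\item $\spawn(p)$ adds any number of children, possibly none, in state $p$ and
with all variables set to $v_0$;
\item $\exit$ sets its flag; the node and its variables remain, and its
descendants may continue;
\item $\join(p)$ requires that all its children with start state $p$ have
exited.
\end{itemize}
A \emph{run from $p$} is a finite sequence of steps that starts with a single
fresh node in state $p$. Its \emph{depth} is the height of its last
configuration, a single node having height $0$. As in~\cite{MSW}, a run does
not constrain the accesses to global variables, nor the actions $\inp,\out$ of
the root. A sequence of accesses to a variable is \emph{consistent} if every
read returns the last value written, or $v_0$ if there is none. A run is
consistent if it is so on every global variable. The multiset semantics
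of~\cite{MSW} groups several of our steps into one transition, which does not
affect reachability.

\subsection{Fast-growing complexity}

We follow~\cite{Sch16}. Let $F_0(n)=n+1$, $F_{\kappa+1}(n)=F_\kappa^{n+1}(n)$,
and $F_\kappa(n)=F_{\kappa[n]}(n)$ for a limit ordinal $\kappa$. Here
$(\xi+\omega^{i+1})[n]=\xi+\omega^i\cdot(n+1)$ in Cantor normal form, and
$\omega^\omega[n]=\omega^{n+1}$. For $\kappa\ge\omega$, let $\FL\kappa$
consist of the functions computable in time $F_\xi^c(n)$ for some $\xi<\kappa$
and some constant $c$. Thus $\FL\omega$ and $\FL{\omega^\omega}$ are the
primitive recursive and the multiply recursive functions. The class
$\FC\kappa$ consists of the problems decidable in time $F_\kappa(e(n))$ for
some $e\in\FL\kappa$. Hardness refers to reductions in $\FL\kappa$.

The \emph{norm} $\|\xi\|$ of an ordinal is the largest coefficient in its
hereditary Cantor normal form. We write $u\sub u'$ if $u$ is a scattered
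subword of $u'$, and ${\uparrow}L$, ${\downarrow}L$ for the upward and the
downward closure of $L$. A sequence $u_0,u_1,\dots$ is \emph{bad} if
$u_i\not\sub u_j$ whenever $i<j$. We use the following known results.

\begin{fact}\label{f:fg}
Let $f$ be strictly increasing with $f(n)>n$, and let
$\omega\le\kappa\le\omega^\omega$.
\begin{enumerate}
\item[(a)] \textup{\cite[Theorem~3.3]{Sch14}, \cite[Section~4,
Appendix~A]{Sch16}.} If $f$ is primitive recursive and $\kappa<\omega^\omega$,
there is an increasing $e\in\FL\kappa$ with the following property. If
$\omega^\kappa>\xi_0>\dots>\xi_{\ell-1}$ and $\|\xi_i\|\le f^i(n)$ for all
$i$, then $\ell\le f^\ell(n)\le F_\kappa(e(n))$. For a finite exponent in
place of $\kappa$ there is a primitive recursive bound.
\item[(b)] \textup{\cite[Section~5]{SS}, \cite[Section~4]{Sch16}.} If $f$ is
multiply recursive, there is a multiply recursive $e$ such that every bad
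sequence over at most $n$ letters with $|u_i|\le f^i(n)$ has length at most
$F_{\omega^\omega}(e(n))$.
\item[(c)] \textup{\cite[Sections~4 and~5]{Sch16}.} The value $F_\kappa(n)$ is
computable in time elementary in that value. A problem decidable in time
$e'(F_\kappa(e(n)))$ with $e,e'\in\FL\kappa$ belongs to $\FC\kappa$. Every
function in $\FL\kappa$ is eventually bounded by $F_\kappa$.
\item[(d)] \textup{\cite[Section~2.3]{Sch16}.} It is $\FC\kappa$-hard to decide
whether a two-counter machine of size $n$ halts from zero counters, given that
the sum of its counters never exceeds $F_\kappa(n)$.
\end{enumerate}
\end{fact}

\subsection{Problem statement and main results}

\begin{definition}[Target, reachability]
A \emph{target} consists of a finite set $\Theta$ of \emph{types}, a function
$\delta:C\times V^X\times\{0,1\}\times2^\Theta\to\Theta$, and a set
$\mathit{Acc}\subseteq\Theta\times V^G$. The type of a tree is obtained by
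applying $\delta$ to the color, the valuation and the flag of its root, and to
the set of types of its immediate subtrees.

The \emph{reachability problem} asks, for a process and a target, whether
there is a \emph{successful} run: a consistent run from $\qi$ whose final type
and final valuation of $G$ form a pair in $\mathit{Acc}$. In
\emph{control-state reachability} the target only requires the root to have a
given color $q_f$.
\end{definition}

\begin{remark}
Targets cover every regular set $R$ of configurations that is closed under
duplication of proper subtrees. Here regular means that $R$ is recognized by a
deterministic bottom-up automaton that counts the children in each state up to
some threshold $N\ge1$. For a tree $T$, let $T^N$ be obtained by recursively
replacing each child by $N$ copies. If $T$ is reachable then so is $T^N$,
since a copy of a subtree can repeat every step right after the original.
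Moreover, $T\in R$ implies $T^N\in R$. So $R$ is reachable iff
$\{T:T^N\in R\}$ is, and the latter set is given by a target. The closure
assumption cannot be dropped: requiring exactly one child yields two pushdown
threads with a shared variable.
\end{remark}

\begin{definition}[Effective class]
A class of processes is \emph{effective} if it has a \emph{path test}. This is
an algorithm that takes a process of the class, a start state $p$, a color $c$
and a finite automaton $\mathcal B$. It decides whether some path from $p$ to
a state of color $c$ is labeled by a word accepted by $\mathcal B$, and if so
returns such a word.
\end{definition}

An admissible class in the sense of~\cite{MSW} is closed under products with
finite automata and has a constructive emptiness check. So it is effective,
with a single color. This covers, e.g., higher-order pushdown systems. For
pushdown processes the path test takes exponential time.

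The problem of~\cite{MSW} asks whether some node can write a value
$\#\ne v_0$ to a global variable, or the root can output $\#$. It is a special
case of ours. Each node records in its color whether it has performed such
actions, and the target inspects the colors. The class stays effective,
because the record is a regular property of the path.

\begin{theorem}\label{t:main}
The reachability problem, with joins and arbitrary targets, is decidable for
every effective class. It is in $\FC{\omega^\omega}$ if the path test runs in
multiply recursive time. It is $\FC{\omega^\omega}$-hard already in the form
of~\textup{\cite{MSW}}, for plain finite-state processes with one local and no
global variable.
\end{theorem}

\begin{theorem}\label{t:fixed}
Fix $X$ and $V$, and let $d=|X|(|V|-1)$. Control-state reachability for plain
finite-state processes, as well as for plain pushdown processes, is
\begin{enumerate}
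\item $\FC{\omega^{d-1}+1}$-complete if $G=\emptyset$ and $d\ge2$;
\item $\FC{\omega^d}$-complete if $G\ne\emptyset$ and $d\ge1$, whether $G$ is
fixed or part of the input;
\item primitive recursive in the remaining cases.
\end{enumerate}
\end{theorem}

The upper bounds of Theorem~\ref{t:fixed} apply to the formulation with $\#$
too, since the root can watch the global variables and then move to $q_f$. For
the lower bounds the root outputs $\#$ in $q_f$. This needs a value that is
never written to a global variable, and our constructions leave one unless
$|V|=2$ and $G\neq\emptyset$.

\section{External sequences and pointed words}\label{s:ext}

In this section we describe what a subtree shows to the rest of a
configuration. Let $\Sext$ consist of the actions $\inp(x,v)$, $\out(x,v)$,
$\rd(g,v)$ and $\wt(g,v)$, for $x\in X$, $g\in G$ and $v\in V$. The last two
kinds are \emph{global} actions. The \emph{external sequence} of a run lists
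the actions $\inp$, $\out$ and $\exit$ of the root, and the global actions of
all nodes, in the order in which they occur.

\begin{definition}[Trace]
If a run from $p$ has external sequence $\alpha$ and ends in a tree of type
$\theta$, its \emph{trace} is $\spawn(p)\,\alpha\,\theta$. We write $\Ext_k$
for the set of traces of all runs of depth at most $k$, from all $p\in P$.
\end{definition}

The steps made in the subtree of a node form a run from its start state, so
every node has a trace. We may assume that the type of a tree determines the
flag of its root. A word $\spawn(p)\alpha\theta$ with
$\alpha\in(\Sext\cup\{\exit\})^*$ is \emph{well-formed} if it contains $\exit$
once when this flag is set in $\theta$, and not at all otherwise. A
\emph{stuttering} of a word replaces each occurrence of a global action by one
or more copies of it.

In Example~\ref{ex:join} it matters both what a child needs before a write and
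what it needs afterwards. We record this by singling out a position.

\begin{definition}[Pointed word, core]
A \emph{pointed word} is a well-formed word in which one position, other than
the first, is underlined. For a set $L$ of well-formed words, $L^\bullet$ is
the set of all their pointed versions. Underlined letters count as new letters
for $\sub$, and $\core(L)$ is the set of $\sub$-minimal words of $L^\bullet$.
\end{definition}

Comparable pointed words have the same start state, the same underlined letter
and the same type. In particular, either both contain $\exit$ or neither does.

\section{Systems under hypothesis}\label{s:hyp}

This section proves the upper bounds of Theorem~\ref{t:main}. As
in~\cite{MSW}, we analyze one node under a hypothesis on its children. Our
hypotheses are sets of pointed words. The idea is to create one child for each
action that the node observes. The other actions of that child are hidden next
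to identical actions that take place anyway.

A \emph{view} is a word over the transition labels, called \emph{own} actions,
and the \emph{barred} letters $\bar a$ with
$a\in\Sext\cup\{\exit\}\cup\Theta$. Barred letters stand for letters in the
traces of children.

\begin{definition}[Valid view]
Let $H$ be a set of pointed words. A view is \emph{$H$-valid} if:
\begin{enumerate}
\item no own action follows an own $\exit$;
\item for each $x\in X$, the accesses $\rd,\wt,\bar\inp,\bar\out$ to $x$ form
a consistent sequence;
\item every barred position $j$ is \emph{justified}. This means that there are
a word $\spawn(p)a_1\cdots a_\ell\in H$ and positions $j_0<\dots<j_\ell$ that
carry $\spawn(p),\bar a_1,\dots,\bar a_\ell$, such that the underlined letter
is matched to $j$, and every $\join(p)$ after $j_0$ is preceded by a position
$j_s$ with $a_s=\exit$.
\end{enumerate}
\end{definition}

For a start state $p$ and a color $c$, the \emph{result} of such a view is the
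well-formed word $\spawn(p)\,\alpha\,\delta(c,\lambda,b,S)$. Here $\alpha$
lists the own actions from $\Sext\cup\{\exit\}$ and the barred global actions,
with bars removed. Further, $\lambda$ is the final valuation of $X$, the bit
$b$ tells whether an own $\exit$ occurs, and $S$ is the set of barred types.
Let $\Step(H)$ be the set of results, for all $p$ and $c$, of the $H$-valid
views whose own actions label a path from $p$ to a state of color $c$. Put
\[ L_0=\Step(\emptyset),\qquad L_{k+1}=\Step(L_k^\bullet). \]

\begin{lemma}\label{l:mono}
If $H\subseteq{\uparrow}H'$ then $\Step(H)\subseteq\Step(H')$. In particular,
$L_k\subseteq L_{k+1}$ and $L_{k+1}=\Step(\core(L_k))$.
\end{lemma}
\begin{proof}
Restrict a justification by a word of $H$ to a subword in $H'$. The spawn, the
underlined letter and the $\exit$, if there is one, keep their positions. So
the restriction is a justification too. \qed
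\end{proof}

\begin{lemma}\label{l:exact}
We have $\Ext_k\subseteq L_k$, and every word of $L_k$ has a stuttering in
$\Ext_k$.
\end{lemma}
\begin{proof}
For $k=0$ there are neither children nor barred letters, and the two sets are
equal. Assume the statement for $k$.

Take a run of depth at most $k+1$. List the actions of the root together with
the barred letters of the external sequences of its children, and append the
barred final types of the children. Each barred position is justified by the
trace of the child it comes from. This trace is in $\Ext_k\subseteq L_k$. So
the view is $L_k^\bullet$-valid, and its result is the trace of the run.

Conversely, take a view that witnesses a word of $L_{k+1}$. For each barred
position $j$ fix a justification $\spawn(p)a_1\cdots a_\ell$, with positions
$j_0<\dots<j_\ell$. By induction, some run $\rho_j$ of depth at most $k$ has a
stuttering of this word as its trace. Cut $\rho_j$ into $\ell$ segments. For
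$s<\ell$, the external sequence of segment $s$ consists of the copies of
$a_s$. The last segment has an empty external sequence and ends in a tree of
type $a_\ell$.

We build a run by following the view. The root performs the own actions. For
each barred position $j$ it creates one child at the corresponding position
$j_0$, and it creates no other children. This child executes segment $s$ of
$\rho_j$ at position $j_s$. If several children use the same position, they
execute their segments one after another.

Every barred position is used by at least one child, and repeating an access
has the same effect as performing it once. So the variables of the root evolve
as in the view, and all reads of them are enabled. All joins of the root are
enabled by condition~3. The final types of the children are exactly the barred
types of the view. Hence we obtain a run of depth at most $k+1$, and its trace
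is a stuttering of the result. \qed
\end{proof}

Let $n$ be the size of the instance, and let $|H|$ be the total length of the
words in a finite hypothesis $H$.

\begin{lemma}\label{l:reg}
Given $H$, $p$ and $c$, one can compute, in time elementary in $n+|H|$, a
finite transducer that relates the own actions of $H$-valid views to their
results.
\end{lemma}
\begin{proof}
An automaton can check that a marked position is justified, by guessing a word
of $H$ and its positions. Complementation, projection and a second
complementation give an automaton for condition~3. Conditions~1 and~2 and the
result only require storing $\lambda$, $b$ and $S$. The transducer guesses the
barred letters and runs these automata. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{t:main}, upper bounds]
For a finite $H$ and a regular language $K$ we can decide whether
$\Step(H)^\bullet$ meets $K$, and find a word in the intersection. To do so,
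for each $p$ and $c$, let the transducer of Lemma~\ref{l:reg} also underline a
position. Apply the path test to the inverse image of $K$. If it returns a
word, take a shortest image of this word in $K$.

Start with $H=\emptyset$. As long as $\Step(H)^\bullet$ has a word outside
${\uparrow}H$, add such a word to $H$. The added words form a bad sequence, so
the loop stops by Higman's lemma.

At all times $H\subseteq L_k^\bullet$ for some $k$, and hence
$\Step(H)\subseteq\bigcup_kL_k$. At the end we have
$\Step(H)^\bullet\subseteq{\uparrow}H$. Lemma~\ref{l:mono} then gives
$L_k\subseteq\Step(H)$ by induction on $k$. Thus $\Step(H)=\bigcup_kL_k$. It
remains to test whether this set contains a word $\spawn(\qi)\alpha\theta$
where $\alpha$ is consistent and $\theta$, with the final global valuation of
$\alpha$, is accepting. This condition is regular and invariant under
stuttering. By Lemma~\ref{l:exact}, the test decides reachability.

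Suppose that the path test is multiply recursive. Then one multiply recursive
function $f$ of $n+|H|$ bounds both the time of an iteration and the next
value of $n+|H|$. The alphabet has polynomial size. By Fact~\ref{f:fg}(b)
there are $\ell\le F_{\omega^\omega}(e(n))$ iterations, with $e$ multiply
recursive. The total time is multiply recursive in $\ell+n$, and
Fact~\ref{f:fg}(c) applies. \qed
\end{proof}

\begin{corollary}\label{c:core}
There is an elementary function $f$ such that, for pushdown processes,
$\core(L_k)$ is computable in time $f^{k+1}(n)$. In particular its words have
length at most $f^{k+1}(n)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{l:reg}, the language $\Step(H)^\bullet$ is context-free. A
grammar in Chomsky normal form for it is computable in time elementary in
$n+|H|$. A derivation tree of a $\sub$-minimal word does not repeat a
nonterminal on a branch. So the minimal words have elementary length, and they
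can be found by enumeration. Now iterate, using Lemma~\ref{l:mono}. \qed
\end{proof}

\section{Processes with a fixed local memory}\label{s:fixed}

In this section we prove the upper bounds of Theorem~\ref{t:fixed}. We
consider a plain pushdown process of size $n$ and a control state $q_f$. By
Corollary~\ref{c:core}, it suffices to bound the depth of some successful run.
So we fix a successful run and reduce its depth. We first show that the global
variables can be replaced by a short sequence of phases.

\subsection{Phases}

A \emph{forest run} is defined like a run, except that the root is a dummy.
The dummy may spawn at will and does nothing else, and its children may read
any value from its variables. The \emph{interface} of a forest run lists the
spawns of the dummy and the barred external actions of its children's
subtrees. Our successful run gives a forest run $\rho$, with interface
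$\beta$. We may assume that $\beta$ is not empty.

\begin{lemma}\label{l:phases}
One can cut $\rho$ into $m$ consecutive intervals, called \emph{phases}, where
$m$ is bounded by an elementary function of $n$, and $m=1$ if $G=\emptyset$,
such that the following holds. Let $A_j$ be the set of global actions that
occur in phase $j$. Let $\beta'$ be obtained from $\beta$ by inserting, for
each $j$, barred letters of $A_j$ into phase $j$ after its first step, and by
deleting global reads. If some forest run of depth $k$ has interface $\beta'$,
then there is a successful run of depth at most $k$.
\end{lemma}
\begin{proof}
Let $W$ be the set of writes, i.e., of letters $\bar\out(x,v)$ and
$\bar\wt(g,v)$, that occur in $\beta$. Consider the views with barred letters
from $\Sext$ only, that are consistent on all of $X\cup G$, whose own actions
lead from $\qi$ to $q_f$, and whose set of barred writes is $W$. No
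justification is required. Let $Z$ be the set of their projections on spawns
and barred letters. Then $\beta\in Z$, and $Z$ is closed under repeating a
barred letter in place. For a word $z$, let $\hat z$ be obtained by marking
the first occurrence of each write. The language $\hat Z=\{\hat z:z\in Z\}$
has a context-free grammar of exponential size.

We first show that the conclusion holds for every interface $\beta'$ whose set
of writes is $W$ and which satisfies $\hat\beta'\sub\hat z$ for some $z\in Z$.
This is the lifting argument of~\cite{MSW}. Let the root follow a view that
projects to $z$, and execute the forest run along the embedding. Spawns
outside the embedding create no children. Barred reads outside the embedding
are skipped. For a barred write outside the embedding, the first occurrence of
the same letter lies earlier and belongs to the embedding. It is performed in
the subtree of some child of the root. We add a copy of this child. The copy
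repeats each step of the subtree right after the original, stops just before
that write, and performs it when it is needed. The variables then evolve as in
the view, so we get a successful run of the same depth.

If $G=\emptyset$ then $\beta'=\beta$, and we are done. Otherwise take a finite
automaton of elementary size for ${\downarrow}\hat Z$; one exists
by~\cite{BLS}. Cut an accepting path for $\hat\beta$ at the transitions that
change the strongly connected component. This gives
$\hat\beta=\beta_0c_1\beta_1\cdots c_r\beta_r$, with $r$ less than the number
of states. The path for $\beta_i$ can be extended to a cycle and iterated, and
the language is downward closed. So, with $B_i$ the set of letters of
$\beta_i$,
\[ B_0^*\,c_1\,B_1^*\cdots c_r\,B_r^*\subseteq{\downarrow}\hat Z . \]
Let a new phase begin at each $c_i$, and at the first letter of each nonempty
$\beta_i$. A marked letter occurs only once in a word of $\hat Z$, so all
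marked letters are among the $c_i$. Hence the allowed insertions do not move
any mark. They either keep a factor within $B_i^*$, or add unmarked copies of
a barred letter $c_i$ right after it. Since $Z$ is closed under such
repetitions, $\hat\beta'\in{\downarrow}\hat Z$. \qed
\end{proof}

\subsection{Bounding the depth}

Fix the phases given by Lemma~\ref{l:phases}, and let
$\Lambda=\{1,\dots,m\}\times V^X$. A \emph{history} is a nonempty word over
$\Lambda$ whose first components do not decrease. It describes what a subtree
can see over time: the phase, and the valuation of its parent.

A letter $(j,\lambda)$ \emph{allows} $\inp(x,v)$ and $\out(x,v)$ if
$\lambda(x)=v$. It allows a global action if this action is in $A_j$. Let
$T_a\subseteq\Lambda$ be the set of letters that allow $a$. A word $h$ over
$\Lambda$ \emph{supports} $a_1\cdots a_s\in\Sext^*$ if there are positions
$i_1\le\dots\le i_s$ of $h$ such that the letter at $i_r$ allows $a_r$ for
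every $r$. Support is invariant under stuttering of $a_1\cdots a_s$, and
passes to its subwords.

Let $U_k$ be the set of triples $(p,a,h)$ where $p\in P$, the action
$a\in\Sext$ is a write, and the history $h$ supports some $\alpha$ such that
$\spawn(p)\alpha a$ is a prefix of a word in $\Ext_k$. Clearly
$U_k\subseteq U_{k+1}$.

\begin{lemma}\label{l:replace}
If $U_k=U_{k+1}$ then there is a successful run of depth at most $k+2$.
\end{lemma}
\begin{proof}
We modify $\rho$ repeatedly, preserving that the global actions in phase $j$
belong to $A_j$. The moment after a step belongs to the phase of that step.
Steps inserted at a moment belong to the phase of that moment.

Suppose that the depth is $K>k+2$. Let $D$ be a node at depth $K-k-1$ whose
subtree has height $k+1$. Let $p$ be its start state and $D'$ its parent.
Since $K-k-1\ge2$, the node $D'$ is not the dummy. Consider a step $s$ at
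which the subtree of $D$ performs an external write $a$. Let $h$ list the
phase and the valuation of $D'$ at every moment from the creation of $D$ until
just before $s$. Each earlier external action of the subtree is allowed at the
moment right after it. So $(p,a,h)\in U_{k+1}=U_k$. Hence some run from $p$ of
depth at most $k$ has an external sequence that begins with $\alpha a$, where
$h$ supports $\alpha$.

We create a new sibling of $D$, together with $D$, and let it follow this run.
It performs the actions of $\alpha$ at the supporting moments, and it performs
$a$ in place of the step $s$. Its internal steps are inserted just before the
next external one. We do this for every such step $s$, and then delete the
subtree of $D$. An allowed action is enabled and does not change the variables
of $D'$. So all remaining nodes see the same local values as before, and we
again have a forest run. Its interface has changed only in the ways permitted
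by Lemma~\ref{l:phases}.

Treating all such nodes $D$ reduces the depth to $K-1$. We continue down to
depth $k+2$ and apply Lemma~\ref{l:phases}. \qed
\end{proof}

The next lemma is where the parameter $d$ appears. Let
$\kappa=\omega^{d-1}+1$ if $G=\emptyset$ and $d\ge1$, and let
$\kappa=\omega^d$ otherwise. Thus $\kappa$ is finite exactly in case~3 of
Theorem~\ref{t:fixed}.

\begin{lemma}\label{l:rank}
If $\kappa\ge\omega$, then $U_k=U_{k+1}$ for some $k\le F_\kappa(e(n))$, where
$e\in\FL\kappa$ does not depend on the process or the run. If $\kappa$ is
finite, the same holds with a primitive recursive bound.
\end{lemma}
\begin{proof}
A \emph{box} is a set $\{j\}\times\prod_{x\in X}V_x\subseteq\Lambda$ with all
$V_x\subseteq V$ nonempty. Its \emph{dimension} is $\sum_x(|V_x|-1)$, which is
at most $d$. If a box $B$ meets $T_a$, then $B\setminus T_a$ is empty or a box
of smaller dimension. A \emph{pattern} of length $r$ is an expression
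$B_1^+\cdots B_r^+$ with boxes $B_i$. Its \emph{weight} is the natural sum of
the ordinals $\omega^{\dim B_i-1}$, over the boxes of positive dimension.

We claim the following. Suppose that some word $h$ of a pattern
$\Pi=B_1^+\cdots B_r^+$ supports $\alpha$. Then every $h'\in\Pi$ that does not
support $\alpha$ belongs to a pattern of smaller weight and of length at most
$r+|\alpha|$.

To see this, factor $h=h_1\cdots h_r$ and $h'=h'_1\cdots h'_r$ according to
$\Pi$. Write $\alpha=\alpha_1\cdots\alpha_r$ with $h_i$ supporting $\alpha_i$.
For some $i$, the word $h'_i$ does not support $\alpha_i=a_1\cdots a_s$. Match
$a_1,a_2,\dots$ in $h'_i$, each at the earliest possible position, and cut
$h'_i$ just before each matched position. As the matching fails, we get
\[ h'_i\in(B_i\setminus T_{a_1})^*\cdots(B_i\setminus T_{a_s})^* . \]
The box $B_i$ meets each of $T_{a_1},\dots,T_{a_s}$, because $h_i$ supports
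$\alpha_i$. So after dropping the empty factors we can replace $B_i$ by at
most $s$ boxes of smaller dimension. Since $h'_i$ is nonempty, $B_i$ has
positive dimension, and the weight decreases. This proves the claim.

For as long as the sets $U_k$ grow strictly, we define finite sets
$\mathcal P_k$ of triples $(p,a,\Pi)$. The invariant is that for every triple
$(p,a,h)\notin U_k$ there is some $(p,a,\Pi)\in\mathcal P_k$ with $h\in\Pi$.
The \emph{rank} of $\mathcal P_k$ is the natural sum of the ordinals
$\omega^{\mathrm{weight}(\Pi)}$ over its triples.

The set $\mathcal P_0$ has one pattern for each $p$, each write $a$ and each
nonempty increasing sequence of phases. This pattern consists of the boxes
$\{j\}\times V^X$ for these phases. All weights are below $\omega^d$. If $m=1$
and $d\ge1$, they are equal to $\omega^{d-1}$. So the rank of $\mathcal P_0$
is below $\omega^\kappa$.

Suppose that $(p,a,h)\in U_{k+1}\setminus U_k$. Take a trace that witnesses
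membership in $U_{k+1}$, and underline the relevant occurrence of $a$. By
Lemma~\ref{l:exact}, this pointed word lies above a word
$\spawn(p)\,\alpha\,\underline a\cdots$ of $\core(L_{k+1})$. Then $h$ supports
$\alpha$, and $|\alpha|\le f^{k+2}(n)$ by Corollary~\ref{c:core}. By
Lemma~\ref{l:exact} again, $(p,a,h')\in U_{k+1}$ for every history $h'$ that
supports $\alpha$. Choose $(p,a,\Pi)\in\mathcal P_k$ with $h\in\Pi$. To obtain
$\mathcal P_{k+1}$, replace this triple by all $(p,a,\Pi')$ where $\Pi'$ has
smaller weight than $\Pi$, and is longer than $\Pi$ by at most $|\alpha|$. By
the claim the invariant is preserved. The rank decreases strictly.

The patterns of $\mathcal P_k$ have length at most $m+\sum_{i<k}f^{i+2}(n)$.
The size of $\mathcal P_k$, and hence the norm of its rank, is elementary in
this bound and $n$. So the norm is at most $f_1^k(f_1(n))$ for a suitable
elementary $f_1$. We conclude by Fact~\ref{f:fg}(a). \qed
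\end{proof}

\begin{proof}[of Theorem~\ref{t:fixed}, upper bounds]
Compute the bound $K$ of Lemma~\ref{l:rank}. By Lemma~\ref{l:replace}, if
there is a successful run then there is one of depth at most $K+2$. Compute
$\core(L_{K+1})$, and apply the final test from the proof of
Theorem~\ref{t:main} to $L_{K+2}=\Step(\core(L_{K+1}))$. By
Corollary~\ref{c:core} this takes time primitive recursive in $K+n$. This
settles case~3, and Fact~\ref{f:fg}(c) gives the other two. \qed
\end{proof}

\section{Lossy rewriting and lower bounds}\label{s:lower}

A child may miss some of the values that its parent writes. A chain of
sub-processes can therefore rewrite a word, but with losses. In this section
we make this precise and derive the lower bounds.

A \emph{rewriting system} over an alphabet $\Gamma$ is a finite directed graph
whose edges are labeled by rational relations on $\Gamma^*$, given by
transducers. It has an initial vertex without incoming edges, and a different
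final vertex without outgoing edges. A \emph{computation} is a path from the
initial to the final vertex, with labels $R_1,\dots,R_\ell$, together with
pairs $(u_j,u'_j)\in R_j$. Its input is $u_1$ and its output is $u'_\ell$. It
is \emph{lossy} if $u_{j+1}\sub u'_j$ for all $j<\ell$, \emph{gainy} if
$u'_j\sub u_{j+1}$ for all $j<\ell$, and \emph{perfect} if it is both. The
system \emph{accepts} if it has a lossy computation with empty input.

\subsection{Simulation by processes}

\begin{lemma}\label{l:sim}
Let $|\Gamma|=d\ge1$. From a rewriting system over $\Gamma$ one can construct
in polynomial time a plain finite-state process with $G=\emptyset$ whose root
can reach $q_f$ iff the system accepts.
\end{lemma}
\begin{proof}
Identify $\Gamma$ with $X\times(V\setminus\{v_0\})$ and fix a letter
$(x_1,v_1)$. A node \emph{sends} $(x,v)$ by the pulse $\wt(x,v)\wt(x,v_0)$,
and \emph{receives} it by $\inp(x,v)\inp(x,v_0)$. It \emph{acknowledges} by
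$\out(x_1,v_1)$, and \emph{waits} by $\rd(x_1,v_1)$.

Every vertex is a start state. A node started in the final vertex just
acknowledges. A node started in another vertex chooses an outgoing edge and
spawns the target of this edge. It then simulates an accepting run of the
transducer, receiving the input letters and sending the output letters.
Finally it waits, and then acknowledges. The root spawns the initial vertex,
waits, and enters $q_f$.

Suppose that a node succeeds in waiting. Its own last write to $x_1$, if any,
was $v_0$. So some child has acknowledged. Take the child that does so first.
Until then only the parent has written to its variables, so the letters that
this child has received come from distinct pulses, in order. They form a
subword of the word sent by the parent. The child was started in the final
vertex, or it has itself succeeded in waiting. Descending from the root in
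this way gives a lossy computation with empty input.

Conversely, take a lossy computation with empty input. Create a chain with one
node for each vertex on its path. We schedule the transducers by induction
along the chain. Each letter that the next node receives is matched to a pulse
of its parent. Its two reads are inserted right after the two writes of this
pulse. The other steps of the node are inserted just before its next receive,
or at the end. They do not change the variables of the parent. Afterwards the
acknowledgments are passed up the chain. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{t:main}, lower bound]
Reachability in lossy channel systems with one channel is
$\FC{\omega^\omega}$-hard~\cite{CS,Sch16}. Appending a letter, removing the
first letter, and testing for a fixed word are rational relations. So
Lemma~\ref{l:sim} applies, with $|X|=1$ and $|V|=|\Gamma|+1$. In $q_f$ the
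root outputs $\#$. \qed
\end{proof}

A global variable provides one more letter, as long as that letter occurs a
bounded number of times.

\begin{lemma}\label{l:simg}
Let $|\Gamma|=d+1\ge2$ and $t\in\Gamma$. From a rewriting system over $\Gamma$
and a number $m$ in unary, one can construct in polynomial time a plain
finite-state process with one global variable such that:
\begin{enumerate}
\item if the root can reach $q_f$, then the system accepts;
\item if the system has a perfect computation with empty input whose words
contain at most $m$ letters $t$ each, then the root can reach $q_f$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first pass to a system that rewrites $k=2(m+1)$ words over
$\Gamma\setminus\{t\}$, called tapes. An edge applies one rational relation to
each tape, and losses occur on each tape. The tapes form two banks. A word
$u_0tu_1\cdots tu_s$ with $s\le m$ is stored as $u_0,\dots,u_s$ in one bank,
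and $s$ is stored in the vertex. A transducer is simulated one transition at a
time. It removes input letters from the front of the current tape of this
bank, and appends output letters to the current tape of the other bank.
Reading or writing $t$ advances to the next tape, which is allowed $s$ and $m$
times, respectively. At the end the first bank is erased and the banks change
roles. Even with losses, each transducer consumes a subword of what the
previous one has produced. Perfect computations as in item~2 are simulated
perfectly.

We now adapt the process of Lemma~\ref{l:sim}. Before waiting, the root emits
$k$ pulses $\wt(g,v_1)\wt(g,v_0)$ on the global variable $g$. A node that has
chosen an edge simulates its $k$ transducers in turn, and executes
$\rd(g,v_1)\rd(g,v_0)$ after each of them. If the node completes this, it has
seen every pulse. So it has simulated its $j$-th transducer after the end of
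pulse $j-1$, if $j>1$, and before the end of pulse $j$. Hence the $j$-th word
received by the first child to acknowledge is a subword of the $j$-th word
sent by its parent. Item~1 follows as before.

For item~2, create the chain first. Then, for $j=1,\dots,k$, schedule the
$j$-th transducers as in Lemma~\ref{l:sim}, and let all nodes that simulate an
edge read the $j$-th pulse. Finally pass up the acknowledgments. \qed
\end{proof}

\subsection{Large numbers without separators}

The reductions in~\cite{CS,KS,Sno} compute a large budget, simulate a machine
within it, and then undo the computation to check that nothing was lost. This
requires steps that preserve a value exactly, and~\cite{KS} spends a letter on
separators to implement them. We use the same codes for ordinals, but keep the
counter inside the code, as its first block of zeros. No value is then
preserved exactly. We only get the two different estimates below, which will
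be enough.

\begin{lemma}\label{l:gen}
Let $t\ge1$ and $F=F_{\omega^t}$. There are a rewriting system $\mathcal G$
over $\{0,\dots,t\}$, with inputs and outputs in $0^+$, and an increasing
$e\in\FL{\omega^t}$, such that for all $n\ge1$:
\begin{enumerate}
\item there is a perfect computation with input $0^n$, and its words contain
at most $2n$ letters $t$ each;
\item a lossy computation from $0^n$ to $0^N$ satisfies $N\le F(e(n))$;
\item a gainy computation from $0^n$ to $0^N$ satisfies $N\ge F(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The system has one inner vertex. It is entered by (start), left by (stop), and
has the loops (move) and (expand):
\begin{align*}
0^n&\ \to\ 0\,t^{2n}\,0 &&\text{(start)}\\
y\,0^n\,i\,j\,z&\ \to\ y\,i\,0^n\,j\,z &&\text{(move)}\\
y\,0^n\,i\,0\,z&\ \to\ 0\,y\,(i-1)^{2n}\,0\,i\,z &&\text{(expand)}\\
y\,0^n\,y'&\ \to\ 0^n &&\text{(stop)}
\end{align*}
Here $n\ge1$, the letters $i,j$ are nonzero, the words $y,y'$ contain no zero,
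and $z$ is arbitrary. These relations are rational.

The \emph{counter} of a word is its first maximal block of zeros. A zero lies
outside the counter iff it is preceded by a zero and then a nonzero letter.
Therefore:
\begin{equation}\tag{$*$}
\text{an embedding maps letters outside the counter to letters outside the counter.}
\end{equation}

\emph{Items 1 and 2.} Following~\cite{KS}, define $\pi(\varepsilon)=0$,
$\pi(0z)=\pi(z)+1$, and $\pi(iz)=\omega^{\omega^{i-1}}\cdot\pi(z)$ for
$i\ge1$. Each letter acts by a strictly increasing map on ordinals, so $\pi$
is monotone for $\sub$. Let $\pi'(u)$ be the value of $\pi$ on $u$ with its
counter deleted. By $(*)$, $\pi'$ is monotone too. We have
$\pi'(u)<\omega^{\omega^t}$ and $\|\pi'(u)\|\le|u|+t$.

A move preserves $\pi'$ and the length. An expansion at most doubles the
length, and we show that it decreases $\pi'$. It suffices to check that
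$\pi((i-1)^{2n}0\,i\,z)<\pi(i\,0\,z)$. Let $\xi=\pi(z)$. For $i=1$ this says
$\omega\xi+2n+1<\omega(\xi+1)$. For $i\ge2$ put
$\mu=\omega^{\omega^{i-2}\cdot2n}$ and $\nu=\omega^{\omega^{i-1}}$. Then
$\mu\nu=\nu$, and so $\mu(\nu\xi+1)=\nu\xi+\mu<\nu(\xi+1)$.

In a lossy computation, the words to which (expand) is applied thus give a
strictly decreasing sequence of ordinals. After $k$ expansions the length is
at most $2^k(2n+2)$. Item~2 follows from Fact~\ref{f:fg}(a).

A word with one block of zeros admits (stop). A word with several blocks
admits (move) or (expand), and a move brings the counter closer to the second
block. So applying the rules without losses terminates. The loops do not
change the number of letters $t$. This proves item~1.

\emph{Item 3.} Consider the nondecreasing functions $f$ on the positive
integers with $f(n)>n$. Define operators on them by
\[ (J_1f)(n)=f^{2n+1}(1),\qquad (J_{i+1}f)(n)=(J_i^{2n}f)(1). \]
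By induction on $i$, the operator $J_i$ preserves this class of functions, is
monotone for the pointwise order, and satisfies $(J_if)(n)\ge f(n+1)$. Indeed,
iterating this inequality for $J_i$ gives $(J_{i+1}f)(n)\ge f(2n+1)$. In the
same way we get
\[ (J_1f)(n)\ge f^{n+1}(n),\qquad (J_{i+1}f)(n)\ge(J_i^{n+1}f)(n). \]
A second induction on $i$ now shows that $f\ge F_\xi$ implies
$J_if\ge F_{\xi+\omega^{i-1}}$, whenever all exponents in the Cantor normal
form of $\xi$ are at least $i-1$. In particular $J_{t+1}F_0\ge F$.

To define the \emph{value} $\Psi(u)$ of a word, read it from left to right and
update a pair $(f,k)$, starting from $(F_0,0)$. A letter $i\ge1$ replaces $f$
by $J_if$. A zero in the counter replaces $k$ by $k+1$. Any other zero
replaces $k$ by $f(k)$. The value is the final $k$. All updates are monotone
and never decrease the pair, and $f(k)\ge k+1$. With $(*)$, this shows that
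$\Psi$ is monotone for $\sub$.

The rules (move) and (stop) preserve $\Psi$. For (expand), let $f$ be the
function obtained after $y$. On the left side, the pair before $z$ is
$(J_if,(J_if)(n))$. On the right side it is $(J_if',k')$, where
\[ f'=f,\ \ k'=f^{2n+1}(1)\quad\text{if }i=1,\qquad
f'=J_{i-1}^{2n}f,\ \ k'=f'(1)\quad\text{if }i\ge2 . \]
This includes the case $i=1$, $y=\varepsilon$, where the new zeros join the
counter, because then $f=F_0$. In all cases $k'=(J_if)(n)$ and $f'\ge f$. The
zeros of $z$ are outside the counter on both sides. So an expansion does not
decrease $\Psi$. For a gainy computation we conclude that
\[ N=\Psi(0^N)\ge\Psi(0\,t^{2n}0)=(J_{t+1}F_0)(n)\ge F(n). \]
\qed
\end{proof}

\subsection{The reduction}

Because of the gap between items~2 and~3, we cannot check that the budget has
survived. Instead we force the simulation to be repeated more often than the
budget can decrease.

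\begin{proof}[of Theorem~\ref{t:fixed}, lower bounds]
Let $M$ be a two-counter machine of size $n$. We define a rewriting system
$\mathcal M$ whose inner vertices are the states of $M$. It works on words
\[ 0^{c_1}\,1\,0^{c_2}\,1\,0^{b}\,1\,0^{r}, \]
which store the two counters, a budget and a number of rounds. Its first edge
maps $0^N$ to the word with $b=N$ and $c_1=c_2=r=0$, and leads to the initial
state of $M$. The instructions of $M$ are simulated with $c_1+c_2+b$ kept
constant. From the halting state, an edge returns to the initial state, moves
$c_1$ and $c_2$ into $b$, and increments $r$. This completes a \emph{round}.
From the initial state, an edge to the final vertex outputs $0^r$.

The relations at inner vertices require exactly three letters $1$. So a loss
can only decrease some of the four numbers. Take a lossy computation from
$0^N$ to $0^R$ with $R>N$. It completes more than $N$ rounds, and $c_1+c_2+b$
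decreases in at most $N$ of them. Any other round is a faithful halting
computation of $M$. Conversely, if $M$ halts with the sum of its counters
bounded by $N$, there is a perfect computation from $0^N$ to $0^R$ for every
$R$.

Take $\mathcal G$, $F$ and $e$ from Lemma~\ref{l:gen}, and put $E=F\circ e$.
Let $\mathcal G^{-1}$ be obtained by reversing all edges and relations of
$\mathcal G$. Its lossy computations are the reversals of the gainy
computations of $\mathcal G$. Choose numbers $a,a',n'$ with
$F^{a'}(n')>E^a(n)$, and let $\mathcal R$ be the sequential composition
\[ (\varepsilon\to0^n)\ ;\
\underbrace{\mathcal G;\dots;\mathcal G}_{a}\ ;\ \mathcal M\ ;\
\underbrace{\mathcal G^{-1};\dots;\mathcal G^{-1}}_{a'}\ ;\
(0^{n'}\to\varepsilon). \]
In a lossy computation of $\mathcal R$, the part $\mathcal M$ has an input of
length at most $E^a(n)$ and an output of length at least $F^{a'}(n')$. So if
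$\mathcal R$ accepts, then $M$ halts.

Suppose now that $M$ halts with the sum of its counters bounded by $F^a(n)$.
Perfect computations of the $a$ copies of $\mathcal G$ produce a budget of at
least $F^a(n)$, by item~3. Let $0^R$ be the output of a perfect computation of
$a'$ copies of $\mathcal G$ on $0^{n'}$. Performing $R$ rounds and then
reversing that computation gives a perfect computation of $\mathcal R$.

For case~1 of the theorem take $t=d-1$, so that there are $d$ letters. By
Fact~\ref{f:fg}(c), $E\le F^c$ for some constant $c$. Choose $a=n+1$,
$a'=ca+1$ and $n'=n$. Then $F^a(n)=F_{\omega^{d-1}+1}(n)$. Hardness follows
from Fact~\ref{f:fg}(d) and Lemma~\ref{l:sim}.

For case~2 take $t=d$, $a=a'=1$ and $n'=e(n)+1$. The words of the perfect
computation above contain at most $m=2n+2n'+3$ letters $t$. Hardness for
$\FC{\omega^d}$ follows from Fact~\ref{f:fg}(d) and Lemma~\ref{l:simg}. The
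reduction is in $\FL{\omega^d}$ because $e$ is. \qed
\end{proof}

This proof, together with Lemma~\ref{l:sim} and the upper bound of
Theorem~\ref{t:fixed}, also classifies lossy rewriting.

\begin{corollary}
For every $t\ge1$, acceptance of rewriting systems over $t+1$ letters is
$\FC{\omega^t+1}$-complete.
\end{corollary}

The same chains show that, in contrast with flat systems~\cite{DEGM,FMW},
decidability does not extend to liveness. A similar use of length-preserving
rewriting appears in~\cite{JKS}.

\begin{proposition}
It is undecidable whether a plain finite-state process with one local and no
global variable has an infinite run in which the root enters a given state
infinitely often.
\end{proposition}
\begin{proof}
Termination is undecidable for string rewriting with rules that do not
increase the length~\cite{Car}. Shortening rules can be discarded, as they
occur only finitely often in a derivation. One rewriting step is then computed
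by a letter-to-letter transducer over some alphabet $\Gamma$. Let
$V=\Gamma\cup\{v_0,\ok\}$, and send and receive letters as in
Lemma~\ref{l:sim}. The root spawns $p$, sends an arbitrary word, and then
repeats $\rd(x,\ok)\wt(x,v_0)$. The given state lies on this last loop. A node
started in $p$ spawns $p$, simulates the transducer, performs $\out(x,\ok)$,
and then repeats $\rd(x,\ok)\wt(x,v_0)\out(x,\ok)$.

Every node has finitely many children. So if it repeats its last loop forever,
then so does one of its children. This gives an infinite branch of nodes that
have completed the transducer. Children only output $\ok$, so each of these
nodes has received a subword of the word sent by its parent. The lengths of
these words are eventually constant, and from then on they form an infinite
derivation.

Conversely, an infinite derivation is simulated by an infinite chain. The node
at depth $j$ spawns at time $j$, and passes its $i$-th letter to its child at
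time $j+2i$. When a node has completed the transducer, its ancestors are all
in their last loops, and they relay its $\ok$ to the root. \qed
\end{proof}

\section{Processes with generalized futures}\label{s:fut}

A plain process has \emph{generalized futures}~\cite{MSW} if $G=\emptyset$,
there is no action $\wt(x,v)$, and $v_0$ is neither read nor written. The
question is whether the root can output $\#$. A parent can then no longer
write to its children. It can still pass on a word of polynomial length,
through the set of states that it spawns.

\begin{theorem}
Reachability for pushdown processes with generalized futures is
\textsc{Exptime}-complete. It is hard already for finite-state processes with
one local variable.
\end{theorem}
\begin{proof}
The upper bound is proved in~\cite[Section~6]{MSW}. We reduce from acceptance
of alternating Turing machines with linear space, which is
\textsc{Exptime}-hard~\cite{CKS}. Machine configurations are words of a fixed
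length $s$. Each non-halting one has two successors, computed by
letter-to-letter transducers $R_0$ and $R_1$. Call a machine configuration
\emph{winning} if the machine accepts from it.

The values are $v_0$, $\#$, $\ok_0$, $\ok_1$, and the pairs $(j,a)$ of a
position $j\le s$ and a letter $a$. A node started in $c_{j,a}$ only performs
$\out(x,(j,a))$. A node \emph{announces} $u=a_1\cdots a_s$ by spawning
$c_{1,a_1},\dots,c_{s,a_s}$, and it remembers the machine state in $u$. It
then \emph{tests} $u$. The test succeeds at once if this state is accepting,
and blocks if it is rejecting. Otherwise the node spawns $p_0$ and $p_1$. If
the state is existential, it then reads $\ok_0$ or $\ok_1$. If the state is
universal, it reads both.

A node started in $p_b$ performs $\inp(x,(j,a))$ for $j=1,\dots,s$, guessing
the letters $a$. Along the way it simulates an accepting run of $R_b$ on these
letters and announces the output. It then tests the announced word and
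performs $\out(x,\ok_b)$. The root announces and tests the initial machine
configuration, and then outputs $\#$. This process has polynomial size and
generalized futures.

Suppose that a node has announced $u$. The only pairs ever written to its
variable are those of $u$. So a child that outputs $\ok_b$ has announced the
$b$-th successor of $u$ and has completed its test. By induction on the height
of the subtree, the test of $u$ succeeds only if $u$ is winning.

Conversely, let $u$ be winning. Spawn two children for each position, one to
serve $p_0$ and one to serve $p_1$, and let each write its pair just before it
is read. By induction on an accepting computation tree, the required children
$p_b$ complete their tests. Each of them outputs $\ok_b$ just before the
parent reads it. So the test of $u$ succeeds. \qed
\end{proof}

\section{Conclusions}

Reachability for dynamic parametric processes remains decidable with join
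barriers and with regular targets closed under duplication. For finite-state
and pushdown processes it is $\FC{\omega^\omega}$-complete, with or without
these additions. In the original model with a fixed local memory, the level in
the fast-growing hierarchy depends only on $|X|(|V|-1)$ and on whether there
is a global variable. Stacks and further global variables do not raise it.

Two questions about fixed memory remain. For a single Boolean local variable
and no global one we have only a primitive recursive upper bound. We also do
not know the exact levels in the presence of joins, since
Lemmas~\ref{l:phases} and~\ref{l:replace} use sub-processes that are abandoned
after their write.

\begin{thebibliography}{99}

\bibitem{BLS} G.~Bachmeier, M.~Luttenberger, and M.~Schlund. Finite automata
for the sub- and superword closure of CFLs: descriptional and computational
complexity. In \emph{LATA}, 2015.

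\bibitem{BS} A.~R. Balasubramanian and F.~Schmidt. The complexity of nested
reset counter systems. arXiv:2605.14850, 2026.

\bibitem{BMT} A.~Bouajjani, M.~M\"uller-Olm, and T.~Touili. Regular symbolic
analysis of dynamic networks of pushdown systems. In \emph{CONCUR}, 2005.

\bibitem{Car} A.-C. Caron. Linear bounded automata and rewrite systems:
influence of initial configurations on decision properties. In \emph{TAPSOFT},
LNCS 493, pages 74--89, 1991.

\bibitem{CS} P.~Chambart and Ph.~Schnoebelen. The ordinal recursive complexity
of lossy channel systems. In \emph{LICS}, 2008.

\bibitem{CKS} A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer. Alternation.
\emph{J. ACM}, 28(1), 1981.

\bibitem{DMS} R.~Delpy, A.~Muscholl, and G.~Sutre. On parameterized
verification over tree topologies. arXiv:2606.27172, 2026.

\bibitem{DEGM} A.~Durand-Gasselin, J.~Esparza, P.~Ganty, and R.~Majumdar.
Model checking parameterized asynchronous shared-memory systems. In
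\emph{CAV}, 2015.

\bibitem{EGM} J.~Esparza, P.~Ganty, and R.~Majumdar. Parameterized
verification of asynchronous shared-memory systems. \emph{J. ACM}, 63(1),
2016.

\bibitem{FMW} M.~Fortin, A.~Muscholl, and I.~Walukiewicz. On parametrized
verification of asynchronous, shared-memory pushdown systems.
arXiv:1606.08707, 2016.

\bibitem{GLMSW} T.~M. Gawlitza, P.~Lammich, M.~M\"uller-Olm, H.~Seidl, and
A.~Wenner. Join-lock-sensitive forward reachability analysis for concurrent
programs with dynamic process creation. In \emph{VMCAI}, 2011.

\bibitem{GMW} L.~Guillou, C.~Mascle, and N.~Waldburger. Parameterized
broadcast networks with registers: from NP to the frontiers of decidability.
In \emph{FoSSaCS}, 2024. arXiv:2306.01517.

\bibitem{Hag} M.~Hague. Parameterised pushdown systems with non-atomic writes.
In \emph{FSTTCS}, 2011.

\bibitem{JKS} P.~Jan\v{c}ar, P.~Karandikar, and Ph.~Schnoebelen. On
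reachability for unidirectional channel systems extended with regular tests.
arXiv:1406.5067, 2014.

\bibitem{Kah} V.~Kahlon. Parameterization as abstraction: a tractable approach
to the dataflow analysis of concurrent programs. In \emph{LICS}, 2008.

\bibitem{KS} P.~Karandikar and S.~Schmitz. The parametric ordinal-recursive
complexity of Post embedding problems. In \emph{FoSSaCS}, 2013.
arXiv:1211.5259.

\bibitem{LMW} S.~La Torre, A.~Muscholl, and I.~Walukiewicz. Safety of
parametrized asynchronous shared-memory systems is almost always decidable. In
\emph{CONCUR}, 2015.

\bibitem{MSW} A.~Muscholl, H.~Seidl, and I.~Walukiewicz. Reachability for
dynamic parametric processes. In \emph{VMCAI}, 2017. Full version:
arXiv:1609.05385.

\bibitem{Ram} G.~Ramalingam. Context-sensitive synchronization-sensitive
analysis is undecidable. \emph{ACM Trans. Program. Lang. Syst.}, 22(2), 2000.

\bibitem{Sch14} S.~Schmitz. Complexity bounds for ordinal-based termination.
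In \emph{RP}, 2014. arXiv:1407.5896.

\bibitem{Sch16} S.~Schmitz. Complexity hierarchies beyond Elementary.
\emph{ACM Trans. Comput. Theory}, 8(1), 2016. arXiv:1312.5686.

\bibitem{SS} S.~Schmitz and Ph.~Schnoebelen. Multiply-recursive upper bounds
with Higman's Lemma. In \emph{ICALP}, 2011. arXiv:1103.4399.

\bibitem{Sno} Ph.~Schnoebelen. Revisiting Ackermann-hardness for lossy counter
machines and reset Petri nets. In \emph{MFCS}, 2010.

\bibitem{Wal} N.~Waldburger. Checking presence reachability properties on
parameterized shared-memory systems. arXiv:2306.17476, 2023.

\end{thebibliography}
\end{document}
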